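\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\Aut{Aut}

\begin{document}

\title{Self-concordant barriers with negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A logarithmically homogeneous self-concordant barrier on a convex cone has negative curvature if its Hessian decreases along the directions of the cone. We consider the question whether every regular convex cone carries such a barrier, and show that the answer is negative in every dimension $n \geq 3$. Negative curvature is a positivity condition on the unital algebra defined by the third derivative of the barrier. It leads to a multiplicity function on the boundary of the cone, which generalizes the corank in a Euclidean Jordan algebra. We deduce that for every $\alpha < 1$ the boundary must be of class $C^{1,\alpha}$ on a dense open subset. On polyhedral cones with $m$ facets the barrier parameter cannot in general be smaller than $m$, even in $\mathbb R^3$. An irreducible divisible cone carries a barrier with negative curvature if and only if it is symmetric. On the other hand, we construct such a barrier on every cone over a $C^3$ convex body with positive curvature.
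\end{abstract}

\section{Introduction}

A convex cone $K \subset \mathbb R^n$ is {\sl regular} if it is closed, has non-empty interior $K^o$, and contains no line. A {\sl barrier} on $K$ with parameter $\nu$ is a $C^3$ function $F: K^o \to \mathbb R$ with positive definite Hessian which tends to $+\infty$ at $\partial K$ and satisfies
\begin{equation} \label{barrier}
F(\lambda x) = F(x) - \nu\log\lambda, \qquad |F'''(x)[u,u,u]| \leq 2\,(F''(x)[u,u])^{3/2}
\end{equation}
for all $x \in K^o$, $\lambda > 0$, $u \in \mathbb R^n$. The parameter governs the iteration bounds of interior-point methods on $K$. Every regular cone has a barrier with $\nu = O(n)$ \cite{NN}, and in fact with $\nu \leq n$ \cite{Canonical},\cite{Fox},\cite{LeeYue}. Lower bounds on $\nu$ have been obtained in \cite[Section 2.3]{NN},\cite{Lower}.

Condition \eqref{barrier} controls the Hessian only in a small ellipsoid around $x$. In \cite{NesterovTodd} it was shown that for the self-scaled barriers on symmetric cones this control extends all the way to the boundary, which permits long steps. In \cite{Guler} the same was established for the barriers $-\log p$, where $p$ is a hyperbolic polynomial. The underlying property is the inequality
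\begin{equation} \label{negative}
F'''(x)[h,u,u] \leq 0 \qquad \forall\ x \in K^o,\ h \in K,\ u \in \mathbb R^n.
\end{equation}
Following \cite{NesterovTuncel}, a barrier satisfying \eqref{negative} is said to have {\sl negative curvature}. This is the hypothesis of the superlinear convergence results in \cite{NesterovTuncel} and of complexity bounds for primal-dual methods in \cite{DTV}.

These results raise the question whether the general existence theorem for barriers remains true under condition \eqref{negative}. Does every regular cone carry a barrier with negative curvature, and can its parameter be bounded in terms of the dimension? The problem of determining the cones which carry such a barrier is, as far as we know, due to Tun\c cel, who also asked for an algebraic example which is not a hyperbolicity cone. To our knowledge no cone has so far been shown to lack such a barrier.

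We answer both questions in the negative. If $K$ carries a barrier with negative curvature, then for every $\alpha < 1$ its boundary is of class $C^{1,\alpha}$ on a dense open subset (Theorem \ref{th_regular}). This yields explicit counterexamples in all dimensions $n \geq 3$, and in the sense of Baire category most cones are counterexamples (Corollary \ref{cor_generic}). Polyhedral cones always carry the logarithmic barrier, whose parameter is the number $m$ of facets. We show that in the worst case this value is optimal, for all $m \geq n \geq 3$ (Theorem \ref{th_poly}). Hence \eqref{negative} is incompatible with any bound on $\nu$ by the dimension, even on polyhedral cones.

For irreducible divisible cones we obtain a complete answer: a barrier with negative curvature exists if and only if the cone is symmetric (Theorem \ref{th_divisible}). In the positive direction, every cone over a $C^3$ convex body with positive curvature carries such a barrier (Theorem \ref{th_exist}). This includes algebraic cones which are not hyperbolicity cones. We do not obtain a condition which is both necessary and sufficient for arbitrary cones.

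The algebra in Section \ref{sec_desc} is that of Hildebrand \cite{Parallel}. There a centro-affine hypersurface is described by a logarithmically homogeneous function, whose third derivative turns each tangent space into an algebra. The position vector is the unit element and the Hessian is a trace form. If the cubic form of the hypersurface is parallel, then the algebra is a Jordan algebra, and the conic hull of the complete hypersurface can be recovered from it. We use the same algebra, with \eqref{negative} in the place of the Jordan identity. The inequality implies that every decomposition of the unit element inside $K$ has a non-negative defect, which vanishes exactly for pairs of orthogonal idempotents. The total defect along a ray is finite, and the constraints on the boundary all come from this fact.

The paper is organized in the following way. In Section \ref{sec_desc} we express \eqref{negative} in terms of the algebra and prove a compactness lemma. Section \ref{sec_cones} collects the results on symmetric and divisible cones which we quote. In Section \ref{sec_boundary} we relate barriers to the boundary of the cone, in both directions. Section \ref{sec_class} treats polyhedral and divisible cones and contains examples. In Section \ref{sec_other} we comment on the cases left open.

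\section{A description of barriers with negative curvature} \label{sec_desc}

In this section we translate \eqref{negative} into properties of the Hessian which are stable under limits.

We write $u \leq v$ if $v - u \in K$, and $\preceq$ for the order on quadratic forms and self-adjoint operators. For $x \in K^o$ let $\|u\|_x = \min\{ r \geq 0 \,|\, -rx \leq u \leq rx \}$. Differentiating the first relation in \eqref{barrier} gives
\begin{equation} \label{Euler}
F'(x)[x] = -\nu, \qquad F''(x)[x,\cdot] = -F'(x), \qquad F'''(x)[x,\cdot,\cdot] = -2F''(x).
\end{equation}
Fix $x \in K^o$ and put $\langle u,v \rangle = F''(x)[u,v]$. As in \cite{Parallel}, define a commutative multiplication on $\mathbb R^n$ by
\[ \langle u \bullet v,w \rangle = -\tfrac12 F'''(x)[u,v,w].
\]
It is given by the difference tensor between the flat connection and the Levi-Civita connection of $F''$. The operators $L_u: v \mapsto u \bullet v$ are self-adjoint, and by \eqref{Euler} the vector $x$ is the unit element. Condition \eqref{negative} says that $L_h \succeq 0$ for all $h \in K$, at every point $x$.

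\begin{lemma} \label{lem_defect}
Let $F$ be a barrier with negative curvature, and let $x = z + h \in K^o$ with $z,h \in K$. Then $\langle z,h \rangle \geq 0$. Equality holds if and only if $z \bullet h = 0$, and in this case $z,h$ are idempotents.
\end{lemma}

\begin{proof}
The operators $L_z,L_h$ are positive semi-definite, and they commute because $L_z + L_h = I$. Hence $M = L_zL_h \succeq 0$, and $\langle z,h \rangle = \langle L_zx,L_hx \rangle = \langle x,Mx \rangle \geq 0$. This vanishes if and only if $Mx = z \bullet h$ does. Then $h = x \bullet h = h \bullet h$, and likewise for $z$.
\end{proof}

\begin{definition}
A $C^2$ function $F: K^o \to \mathbb R$ is {\sl admissible} with parameter $\nu$ if for all $x \in K^o$ and $z,h \in K$

(A1) $F(\lambda x) = F(x) - \nu\log\lambda$ for all $\lambda > 0$,

(A2) $F''(x) \succeq F''(x+h) \succeq 0$,

(A3) $F''(x)[z,h] \geq 0$ if $x = z + h$,

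(A4) $F''(x)[h,h] \geq 1$ if $x - h \notin K^o$.

\noindent We denote by $\nu^*(K) \in [1,+\infty]$ the infimum of the parameters of admissible functions on $K$.
\end{definition}

Every barrier with negative curvature is admissible. Indeed, (A2) follows by integrating \eqref{negative}, and (A3) is Lemma \ref{lem_defect}. Property (A4) holds because $F''(x)[u,u] < 1$ implies $x + u \in K^o$ for every barrier \cite[Theorem 2.1.1]{NN}. All our negative results will be proven for admissible functions.

\begin{lemma} \label{lem_bounds}
Let $F$ be admissible and $x \in K^o$. Then

i) $F'(x)[h] \leq 0$ for all $h \in K$, and hence $F$ is non-increasing with respect to $\leq$,

ii) $|F'(x)[u]| \leq \nu\|u\|_x$ and $F''(x)[u,u] \leq \nu\|u\|_x^2$ for all $u$,

iii) $(1+r)^{-2}F''(x) \preceq F''(x+u) \preceq (1-r)^{-2}F''(x)$ if $\|u\|_x \leq r < 1$.
\end{lemma}

\begin{proof}
After scaling $h$ we may assume $z = x - h \in K$. Then $-F'(x)[h] = F''(x)[z,h] + F''(x)[h,h] \geq 0$, which proves i). If $\|u\|_x = 1$, then $x \pm u \in K$, and ii) follows from i) and from (A3) applied to $\frac12(x \pm u)$. For iii) apply (A2) to $(1-r)x \leq x+u \leq (1+r)x$ and use that $F''$ is homogeneous of degree $-2$.
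\end{proof}

We write $K_j \to K$ if the intersections of the closed convex cones $K_j$ with the unit ball converge to that of $K$ in the Hausdorff metric. Then each compact subset of $K^o$ is eventually contained in $K_j^o$, and each point outside $K$ is eventually outside $K_j$.

\begin{lemma} \label{lem_compact}
Let $K_j \to K$, where all cones are regular, and let $F_j$ be admissible on $K_j$ with parameters $\nu_j \to \nu < \infty$. After adding constants to the $F_j$, a subsequence converges in $C^2_{loc}(K^o)$ to an admissible function on $K$ with parameter $\nu$.
\end{lemma}

\begin{proof}
Normalize $F_j$ to vanish at a fixed point of $K^o$. On a compact subset of $K^o$ the norms $\|\cdot\|_x$ of the cones $K_j$ are uniformly bounded for large $j$. By Lemma \ref{lem_bounds} the derivatives $F_j',F_j''$ are then uniformly bounded and equicontinuous, and the Arzel\`a--Ascoli theorem gives a limit $F$. Properties (A1)--(A3) pass to the limit for $z,h \in K^o$, and extend to $z,h \in K$ by continuity.

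If $h \in K$ and $x - h \notin K^o$, then $h' = h + \varepsilon x$ satisfies $h' \in K^o$ and $x - h' \notin K$ for every $\varepsilon > 0$. Hence $F_j''(x)[h',h'] \geq 1$ for large $j$, and (A4) follows.
\end{proof}

In particular, $\nu^*$ is lower semi-continuous on the space of regular cones.

\section{Symmetric and divisible cones} \label{sec_cones}

In this section we state the known results which will be needed. Let $\Aut(K)$ be the group of linear automorphisms of $K$.

The cone $K$ is {\sl symmetric} if it is self-dual and $\Aut(K)$ is transitive on $K^o$. Equivalently, it is the cone of squares of a Euclidean Jordan algebra \cite[Chapter III]{FK}. The function $-\log\det$ is then a barrier \cite{NesterovTodd}, and at the unit element its algebra is the given Jordan algebra. In this algebra $L_h \succeq 0$ for all $h \in K$ \cite[Section III.2]{FK}. By homogeneity the barrier has negative curvature.

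We shall use the special case of the Lorentz cone
\begin{equation} \label{Lorentz}
\Lambda = \{ (t,v,y) \in \mathbb R \times \mathbb R^{n-2} \times \mathbb R \,|\, t,y \geq 0,\ ty \geq |v|^2 \},
\end{equation}
with $\det = ty - |v|^2$ and unit element $x_0 = (1,0,1)$. For $h \in \Lambda^o$ we have $L_h \succ 0$. Every non-zero $h \in \partial\Lambda$ is a positive multiple of an idempotent $c$. The kernel of $L_h$ is then spanned by the idempotent $x_0 - c$, which also lies in $\partial\Lambda$ and is non-zero.

The cone $K$ is {\sl irreducible} if it is not a direct product of cones of positive dimension. It is {\sl divisible} if a discrete group of projective transformations acts on the projectivization of $K^o$ with compact quotient. In this case $K^o/\Aut(K)$ is compact. Irreducible divisible cones which are not symmetric exist in every dimension $n \geq 3$ \cite{Survey}.

\begin{theorem}[\cite{Benzecri}] \label{th_Benzecri}
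Let $K^o/\Aut(K)$ be compact. If $g_j \in GL(n,\mathbb R)$ and $g_jK$ converges to a regular cone $K'$, then $K'$ is linearly isomorphic to $K$.
\end{theorem}

\begin{theorem}[\cite{Benoist}, see also \cite{Survey}] \label{th_Benoist}
Let $K$ be irreducible, divisible, and not symmetric. Then the dividing group is Zariski dense in $PGL(n,\mathbb R)$. Consequently, the quotient of $\Aut(K)$ by the homotheties is discrete.
\end{theorem}

\section{Barriers and boundaries} \label{sec_boundary}

We now relate the existence of a barrier with negative curvature to the shape of $\partial K$.

\subsection{Multiplicities}

In this subsection we attach to every point of $K$ a number which measures the growth of an admissible function $F$ at this point.

For $z,h \in K$ with $z + h \in K^o$ put $a(z,h) = -F'(z+h)[h]$. For $s > 0$ we have $z + sh \in K^o$, and by \eqref{Euler}
\begin{equation} \label{a_formula}
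a(z,sh) = -s\frac{d}{ds}F(z+sh) = \nu + F'(z+sh)[z].
\end{equation}
The derivative of the right-hand side with respect to $s$ is $F''(z+sh)[z,h]$, which is non-negative by (A3). Thus $a(z,sh)$ is non-decreasing in $s$, and it increases exactly by the defect from Lemma \ref{lem_defect}. We define the {\sl multiplicity} of $z$ by
\begin{equation} \label{mu_def}
\mu(z) = \inf_{s > 0} a(z,sh) = \lim_{s \to 0} \frac{F(z+sh)}{\log(1/s)},
\end{equation}
where the second equality follows from \eqref{a_formula}.

This number does not depend on $h$. Indeed, fix $e \in K^o$ and choose $c,C > 0$ with $h \leq Ce$ and $z + h \geq ce$. Then $(1-s)z + cse \leq z + sh \leq z + Cse$ for $s < 1$. By (A1) and the monotonicity of $F$, the limit in \eqref{mu_def} is the same for $h$ and for $e$.

For $F = -\log\det$ the multiplicity is the corank, and for $F = -\log p$ with $p$ hyperbolic it is the multiplicity used in \cite{Renegar}. The definition is modelled on the Lelong number of a plurisubharmonic function \cite[Chapter III]{Demailly}. Item iv) below is a weighted form of the classical lower bound on $\nu$ at a simple vertex \cite[Section 2.3]{NN}.

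\begin{lemma} \label{lem_mu}
Let $F$ be admissible on $K$, and let $e \in K^o$.

i) We have $\mu(0) = \nu$ and $1 \leq \mu \leq \nu$ on $\partial K$.

ii) If $z \in K$ and $z' \geq cz$ for some $c > 0$, then $\mu(z') \leq \mu(z)$. In particular, on every face of $K$ the function $\mu$ is constant on the relative interior and attains its minimum there.

iii) Let $K_j \to K$ and $F_j \to F$ as in Lemma \ref{lem_compact}, and let $z_j \in K_j$, $z_j \to z$, $s_j > 0$, $s_j \to 0$. Then the quantities $\mu_j,a_j$ defined by $F_j$ satisfy
\[ \limsup \mu_j(z_j) \leq \limsup a_j(z_j,s_je) \leq \mu(z).
\]

iv) Let $z,h_1,\dots,h_k \in K$, $h = \sum_i h_i$, and $z + h \in K^o$. Then $\mu(z) \geq \sum_i \mu(z+h-h_i)$.
\end{lemma}

\begin{proof}
The relations $\mu(0) = \nu$ and $\mu \leq \nu$ follow from \eqref{a_formula} and Lemma \ref{lem_bounds} i). If $z \in \partial K$ and $x = z + h \in K^o$, then $a(z,h) = F''(x)[z,h] + F''(x)[h,h] \geq 1$ by (A3) and (A4). This proves i).

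Item ii) follows from $F(z'+se) \leq F(cz+se) = F(z + c^{-1}se) - \nu\log c$.

For fixed $s > 0$ and large $j$ we have $\mu_j(z_j) \leq a_j(z_j,s_je) \leq a_j(z_j,se)$. The last expression converges to $a(z,se)$. Letting $s \to 0$ we get iii).

Finally, by linearity of $F'(z+sh)$,
\[ a(z,sh) = \sum_i a(z + s(h-h_i),sh_i) \geq \sum_i \mu(z + s(h-h_i)).
\]
By ii) the right-hand side does not depend on $s > 0$, which yields iv).
\end{proof}

\subsection{Boundary regularity imposed by a barrier}

In this subsection we show that near a point of almost minimal multiplicity the boundary inherits regularity from $F$.

For $h \in K \setminus \{0\}$ and $x \in K^o$ let
\[ \rho_h(x) = \max\{ s \in \mathbb R \,|\, x - sh \in K \} = 1/\|h\|_x.
\]
If $h \in K^o$, then the first expression defines a concave Lipschitz function on all of $\mathbb R^n$. It satisfies $\rho_h(x+sh) = \rho_h(x) + s$, and $\partial K$ is the graph of $-\rho_h$ over any hyperplane complementary to $h$.

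\begin{theorem} \label{th_regular}
Suppose that $K$ carries an admissible function, for instance a barrier with negative curvature. Then for every $\alpha \in (0,1)$ there is a dense open subset of $\partial K$ on which $\partial K$ is of class $C^{1,\alpha}$.
\end{theorem}

\begin{proof}
Fix $e \in K^o$ and put $\rho = \rho_e$. Choose $\theta \in (0,\frac12]$ with $8\nu\theta^2 \leq \frac12\theta^{1+\alpha}$, and put $\varepsilon = \frac16\theta^{1+\alpha}$. Let $U \subset \partial K$ be a non-empty open subset and $\mu_0 = \inf_U \mu \geq 1$. Choose $z_0 \in U$ with $\mu(z_0) < \mu_0 + \varepsilon$. By Lemma \ref{lem_mu} iii), applied to constant sequences $K_j,F_j$, we have
\begin{equation} \label{pinch}
\mu_0 \leq a(z,se) \leq \mu_0 + \varepsilon
\end{equation}
for all $z \in \partial K$ close to $z_0$ and all small $s > 0$.

For $z \in \partial K$ consider the second difference $\omega(z,u) = -\rho(z+u) - \rho(z-u) \geq 0$. We claim that
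\begin{equation} \label{decay}
\omega(z,\theta u) \leq \theta^{1+\alpha}\omega(z,u)
\end{equation}
for all $z$ in a fixed neighbourhood of $z_0$ and all $u$ in a fixed neighbourhood of zero.

Write $\omega = \omega(z,u)$. If $\omega = 0$, then the claim follows from the concavity of $\rho$, so let $\omega > 0$. Neither side of \eqref{decay} changes if a multiple of $e$ is added to $u$. We may thus assume $\rho(z \pm u) = -\omega/2$. Since $\rho$ is Lipschitz, $u$ and $\omega$ remain small. The function $\sigma(t) = -\rho(z+tu)/\omega$ is convex, with $\sigma(0) = 0$ and $\sigma(\pm1) = \frac12$. Hence $|\sigma| \leq \frac12$ on $[-1,1]$. The point $x = z + \omega e$ satisfies $x \pm u \in K$, i.e., $\|u\|_x \leq 1$.

For $|t| \leq \frac12$ define
\[ G(t) = F(x + tu) - F(x + \omega e + tu).
\]
By convexity of $F$ and Lemma \ref{lem_bounds} we have $G''(t) \leq F''(x+tu)[u,u] \leq 4\nu$. On the other hand, $z_t = z + tu + \sigma(t)\omega e$ lies in $\partial K$, and $x + tu = z_t + (1-\sigma(t))\omega e$. By \eqref{a_formula},
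\[ G(t) = \int_{(1-\sigma(t))\omega}^{(2-\sigma(t))\omega} a(z_t,se)\,\frac{ds}{s}.
\]
By \eqref{pinch} this lies between $\mu_0\psi(\sigma(t))$ and $(\mu_0+\varepsilon)\psi(\sigma(t))$, where $\psi(\sigma) = \log\frac{2-\sigma}{1-\sigma}$. The function $\psi$ is convex, with $\psi(0) = \log 2$ and $\psi'(0) = \frac12$. Therefore
\[ 4\nu\theta^2 \geq G(\theta) + G(-\theta) - 2G(0) \geq \frac{\mu_0}{2}\left(\sigma(\theta) + \sigma(-\theta)\right) - 2\varepsilon\log 2.
\]
It follows that $\omega(z,\theta u)/\omega = \sigma(\theta) + \sigma(-\theta) \leq 8\nu\theta^2 + 3\varepsilon \leq \theta^{1+\alpha}$, which is \eqref{decay}.

Iterating \eqref{decay} gives $\omega(z,u) \leq C|u|^{1+\alpha}$, uniformly for $z$ near $z_0$ and small $u$. The deviation of a convex function from any of its supporting affine functions is bounded by the second difference. Hence the convex function whose graph is $\partial K$ is of class $C^{1,\alpha}$ near $z_0$. As $U$ was arbitrary, the theorem follows.
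\end{proof}

\begin{corollary} \label{cor_counter}
Let $r_1,r_2,\dots$ be an enumeration of the rational numbers in $[-1,1]$, and let
\[ K_0 = \Big\{ (t,v,y) \in \mathbb R^3 \,\Big|\, t \geq 0,\ y \geq \sum_{j=1}^{\infty} 2^{-j}|v - r_jt| \Big\}.
\]
For every $n \geq 3$ the regular cone $K_0 \times \mathbb R_+^{n-3}$ carries no barrier with negative curvature.
\end{corollary}

\begin{proof}
Consider the open subset of the boundary on which $|v| < t$ and the last $n-3$ coordinates are positive. The boundary is not differentiable at the points of this subset where $v/t$ is rational, and these points are dense in it.
\end{proof}

\subsection{Barriers defined by a regular boundary}

In this subsection we go in the opposite direction. Near a boundary point of positive curvature the cone is close to the Lorentz cone. For the Lorentz cone \eqref{negative} is an equality on pairs of orthogonal idempotents, so it can be destroyed by arbitrarily small errors. We add terms which make the inequality strict by a margin larger than these errors.

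\begin{theorem} \label{th_exist}
Let $n \geq 3$, and let $\ell$ be a linear functional which is positive on $K \setminus \{0\}$. Suppose that the convex body $B = K \cap \{\ell = 1\}$ has a $C^3$ boundary with positive definite second fundamental form. Then $K$ carries a barrier with negative curvature.
\end{theorem}

\begin{proof}
{\it The model.} With the notation of \eqref{Lorentz}, put
\[ G_0 = -\log(ty - |v|^2) - \log t, \qquad G_1 = -\left( y/t - |v|^2/t^2 \right)^{1/4}.
\]
For a function $G$ defined near $x_0$ let $T_G(h,u) = -G'''(x_0)[h,u,u]$. In terms of the Jordan algebra of $\Lambda$ we have $T_{G_0}(h,u) = 2\langle L_hu,u \rangle + 2t(h)t(u)^2$, which is non-negative for $h \in \Lambda$.

Suppose that this vanishes for non-zero $h \in \Lambda$ and $u$. By Section \ref{sec_cones}, $h$ and $u$ are multiples of idempotents $c$ and $x_0 - c$, and $t$ vanishes on one of them. These idempotents are then $(1,0,0)$ and $(0,0,1)$, in some order. On the plane $v = 0$ we have $G_1 = -y^{1/4}t^{-1/4}$, and at $x_0$
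\[ -\partial_y\partial_t^2G_1 = \tfrac{5}{64}, \qquad -\partial_t\partial_y^2G_1 = \tfrac{3}{64}.
\]
Thus $T_{G_1} > 0$ at all such zeros of $T_{G_0}$. By compactness of the set $|h| = |u| = 1$ there are $c_0,\delta_0 > 0$ such that
\begin{equation} \label{margin}
T_{G_0 + \delta G_1}(h,u) \geq c_0\delta\,|h||u|^2 \qquad \forall\ h \in \Lambda,\ u \in \mathbb R^n,\ 0 < \delta \leq \delta_0.
\end{equation}

{\it Points near the boundary.} Let $q$ be a $C^3$ function on the hyperplane $\ell = 1$ which is positive inside $B$, negative outside $B$, and has non-zero differential on $\partial B$. Put $r(x) = q(x/\ell(x))$ and
\[ F_0 = -\log r - 3\log\ell - r^{1/4}.
\]
Let $x \in B$ be at a small distance $\varepsilon > 0$ from $\partial B$, and let $z \in \partial B$ be the nearest point. Choose linear coordinates $(t,v,y)$ such that $t = \ell$, $z = (1,0,0)$, $x = (1,0,\varepsilon)$, and $\partial B$ is given near $z$ by $y = |v|^2 + O(|v|^3)$. These coordinate systems range over a compact family, and all constants below are independent of $x$. On the hyperplane we have
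\[ q = \kappa\,(y - |v|^2) + O(|v|^3 + |v||y| + y^2),
\]
where $\kappa$ lies between two positive constants.

The linear map $A(t,v,y) = (t,\sqrt\varepsilon\,v,\varepsilon y)$ takes $x_0$ to $x$. In the $C^3$ norm on a fixed neighbourhood of $x_0$ we get $(\kappa\varepsilon)^{-1}\,r \circ A = y/t - |v|^2/t^2 + O(\sqrt\varepsilon)$, and hence
\begin{equation} \label{rescaled}
F_0 \circ A = G_0 + \delta G_1 + const + O(\sqrt\varepsilon), \qquad \delta = (\kappa\varepsilon)^{1/4}.
\end{equation}

On all of $B$ we have $|v|^2 \leq Cy$ and $|v|^2 \leq y + C|v|^3$, so that $|v|^2 \leq y + C^2|v|y$. Every $h = (t,v,y) \in A^{-1}K$ therefore satisfies $t,y \geq 0$ and $|v|^2 \leq (t + C^2\sqrt\varepsilon\,|v|)\,y$. Thus $h$ is at distance $O(\sqrt\varepsilon\,|h|)$ from $\Lambda$. Together with \eqref{margin} and \eqref{rescaled} this gives
\[ T_{F_0 \circ A}(h,u) \geq \left( c_0\delta - O(\sqrt\varepsilon) \right)|h||u|^2 \qquad \forall\ h \in A^{-1}K.
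\]
The factor in parentheses is positive for small $\varepsilon$. Hence $F_0$ satisfies \eqref{negative} at all $x \in B \cap K^o$ outside a compact set $B_0 \subset K^o$.

{\it The remaining points.} Let $\ell_1,\dots,\ell_n$ be linearly independent functionals which are positive on $K \setminus \{0\}$, and let $F_1 = -\sum_i \log\ell_i$. For $x \in B$ and $h \in K$,
\[ -F_1'''(x)[h,u,u] = 2\sum_i \frac{\ell_i(h)\ell_i(u)^2}{\ell_i(x)^3} \geq c_1|h||u|^2
\]
with $c_1 > 0$. For large $N$ the function $F = F_0 + NF_1$ thus satisfies \eqref{negative} on $B_0$ as well, and strictly for $h,u \neq 0$. It is logarithmically homogeneous and tends to $+\infty$ at $\partial K$. Taking $h = x$ shows that $F'' \succ 0$.

It remains to check the second condition in \eqref{barrier}. From $\|u\|_x\,x \pm u \in K$ and \eqref{negative} we get $|F'''(x)[u,u,u]| \leq 2\|u\|_x F''(x)[u,u]$. Moreover, there is a constant $M$ with $\|u\|_x^2 \leq MF''(x)[u,u]$ for all $x,u$. On compact subsets of $B \cap K^o$ this is clear. Near $\partial B$ it holds because $A^{-1}K$ contains a fixed ball around $x_0$, while $(F \circ A)''(x_0) \succeq \frac12G_0''(x_0) \succ 0$ by \eqref{rescaled}. Hence $MF$ is a barrier with negative curvature.
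\end{proof}

\section{Classification results} \label{sec_class}

In this section we determine the worst-case parameter on polyhedral cones, and we classify the irreducible divisible cones which carry a barrier with negative curvature.

\subsection{Polyhedral cones}

Let $P = \{ \ell_1 \geq 0,\dots,\ell_m \geq 0 \}$ be a regular polyhedral cone with facets $\Phi_i = P \cap \ker\ell_i$. The function $-\sum_i \log\ell_i$ is a barrier with negative curvature, so $\nu^*(P) \leq m$.

Given positive integer weights $w = (w_1,\dots,w_m)$, let $N(P,w)$ be the infimum of the parameters of those admissible functions for which $\mu \geq w_i$ on $\Phi_i$ for all $i$. It is finite, as the function $-\sum_i w_i\log\ell_i$ shows. By Lemma \ref{lem_mu} i) we have $N(P,(1,\dots,1)) = \nu^*(P)$.

\begin{lemma} \label{lem_split}
Let $n \geq 3$, let $w_1 = w_+ + w_-$ with positive integers $w_{\pm}$, and let $\eta > 0$. Then every neighbourhood of $P$ contains a polyhedral cone $P'$ with $m+1$ facets such that
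\[ N(P',(w_+,w_-,w_2,\dots,w_m)) > N(P,w) - \eta.
\]
\end{lemma}

\begin{proof}
Let $z$ be a point in the relative interior of $\Phi_1$. Since $n \geq 3$, there is a functional $\ell_0$ with $\ell_0(z) = 0$ which is linearly independent of $\ell_1$. Put
\[ P_{\varepsilon} = \{ \ell_1 \geq \varepsilon|\ell_0|,\ \ell_2 \geq 0,\dots,\ell_m \geq 0 \}.
\]
Then $P_{\varepsilon} \to P$ as $\varepsilon \to 0$. For small $\varepsilon > 0$ this cone has $m+1$ facets. Two of them, $\Phi_{\pm} \subset \{ \ell_1 = \pm\varepsilon\ell_0 \}$, contain $z$ and receive the weights $w_{\pm}$. The others keep their weights.

If the claim is false, then along a sequence $\varepsilon \to 0$ there are admissible functions $F_{\varepsilon}$ on $P_{\varepsilon}$ which respect these weights and have parameter at most $N(P,w) - \eta/2$. Choose $h_{\pm}$ in the relative interior of $\Phi_{\pm}$. Then $z + h_+ + h_-$ is an interior point of $P_{\varepsilon}$, and $z + h_{\pm} \in \Phi_{\pm}$. By Lemma \ref{lem_mu} iv) the multiplicity of $z$ for $F_{\varepsilon}$ is at least $w_+ + w_- = w_1$.

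Let $F$ be a limit of the $F_{\varepsilon}$ as in Lemma \ref{lem_compact}. By Lemma \ref{lem_mu} iii) it satisfies $\mu(z) \geq w_1$, and by Lemma \ref{lem_mu} ii) we get $\mu \geq w_1$ on all of $\Phi_1$. For $i \geq 2$, a point in the relative interior of $\Phi_i$ belongs to the corresponding facet of $P_{\varepsilon}$ for small $\varepsilon$. In the same way we get $\mu \geq w_i$ on $\Phi_i$. But the parameter of $F$ is smaller than $N(P,w)$, a contradiction.
\end{proof}

\begin{theorem} \label{th_poly}
Let $m \geq n \geq 3$ and $\eta > 0$. There is a regular polyhedral cone in $\mathbb R^n$ with $m$ facets on which every barrier with negative curvature has parameter $\nu > m - \eta$.
\end{theorem}

\begin{proof}
Give the facets of $\mathbb R_+^n$ the weights $w = (m-n+1,1,\dots,1)$. Lemma \ref{lem_mu} iv), with $z = 0$ and the basis vectors as the $h_i$, yields $N(\mathbb R_+^n,w) \geq \sum_i w_i = m$. Now apply Lemma \ref{lem_split} $m-n$ times, with $\eta/m$ in the place of $\eta$, each time splitting off a facet of weight 1. We arrive at a cone $P$ with $m$ facets of weight 1, and $\nu^*(P) > m - \eta$.
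\end{proof}

\begin{corollary} \label{cor_generic}
Let $n \geq 3$. For every $\nu$, the cones with $\nu^* > \nu$ form a dense open subset of the space of regular cones in $\mathbb R^n$. Hence the cones which carry a barrier with negative curvature form a meagre set.
\end{corollary}

\begin{proof}
Openness follows from Lemma \ref{lem_compact}. Polyhedral cones are dense. Give one facet of a polyhedral cone $P$ a weight $k > \nu + 1$, and the other facets the weight 1. Then $N(P,w) \geq k$ by Lemma \ref{lem_mu} i). Applying Lemma \ref{lem_split} $k-1$ times, we find cones with $\nu^* > k - 1$ arbitrarily close to $P$.
\end{proof}

Since the cones in Theorem \ref{th_exist} are dense, the parameter in that theorem cannot be bounded in terms of $n$ either.

\subsection{Divisible cones}

On a divisible cone the automorphisms allow us to bring points of almost minimal multiplicity back into a compact set. In the limit the defect from Lemma \ref{lem_defect} vanishes along all lines with a certain direction $\xi$. Thus $\xi$ plays the role of a multiple of an idempotent at every point.

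\begin{lemma} \label{lem_limit}
Let $K^o/\Aut(K)$ be compact, and suppose that $K$ carries an admissible function. Then there is $\xi \in K \setminus \{0\}$ such that $\rho_{\xi}$ is of class $C^2$ on $K^o$.
\end{lemma}

\begin{proof}
Let $F$ be admissible, $e \in K^o$, and $\mu_* = \inf_{\partial K}\mu \geq 1$. For $x \in K^o$ and $h \in K \setminus \{0\}$ put
\[ b(x,h) = -\rho_h(x)F'(x)[h] = a(x - \rho_h(x)h,\rho_h(x)h).
\]
This function does not change if $h$ is scaled, and $b \geq \mu_*$.

For $j \geq 1$ choose $z_j \in \partial K$ with $\mu(z_j) < \mu_* + 1/j$. We claim that for small $s > 0$ the point $x_j = z_j + se$ satisfies
\begin{equation} \label{b_bound}
b(x,e) < \mu_* + 1/j \qquad \mbox{whenever } j^{-1}x_j \leq x \leq jx_j.
\end{equation}
Otherwise there are $s^k \to 0$ and points $x^k$ violating \eqref{b_bound}. A subsequence of the $x^k$ converges to a point $z'$ with $j^{-1}z_j \leq z' \leq jz_j$. Then $z' \in \partial K$, so $\rho_e(x^k) \to 0$, and $\mu(z') = \mu(z_j)$ by Lemma \ref{lem_mu} ii). Lemma \ref{lem_mu} iii) gives $\limsup b(x^k,e) \leq \mu(z_j)$, a contradiction.

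Choose $g_j \in \Aut(K)$ such that the points $g_jx_j$ stay in a compact subset of $K^o$. The functions $F \circ g_j^{-1}$ are admissible on $K$, with the same parameter as $F$. Along a subsequence and up to constants they converge to an admissible function $F_{\infty}$, and $g_je/|g_je|$ converges to some $\xi \in K \setminus \{0\}$.

For every $x \in K^o$ the point $g_j^{-1}x$ satisfies the condition in \eqref{b_bound} for large $j$. Since $\rho_h(x) = 1/\|h\|_x$ is continuous in $h$, we obtain in the limit
\[ -\rho_{\xi}(x)F_{\infty}'(x)[\xi] = \mu_* \qquad \forall\ x \in K^o.
\]
Integrate this along $x + s\xi$, using $\rho_{\xi}(x+s\xi) = \rho_{\xi}(x) + s$. We get
\[ F_{\infty}(x) - F_{\infty}(x+\xi) = \mu_*\log\left( 1 + 1/\rho_{\xi}(x) \right).
\]
The left-hand side is of class $C^2$, and hence so is $\rho_{\xi}$.
\end{proof}

\begin{theorem} \label{th_divisible}
An irreducible divisible cone carries a barrier with negative curvature if and only if it is symmetric.
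\end{theorem}

\begin{proof}
Symmetric cones carry such a barrier by Section \ref{sec_cones}. For the converse we may assume $n \geq 3$. Let $\xi$ be as in Lemma \ref{lem_limit}, and write $x = p + y\xi$ with $p$ in a complement $E$ of $\mathbb R\xi$. Then
\[ K^o = \{ p + y\xi \,|\, p \in \Omega,\ y > \varphi(p) \},
\]
where $\Omega \subset E$ is an open convex cone and $\varphi(p) = y - \rho_{\xi}(p + y\xi)$. The function $\varphi$ is convex, homogeneous of degree 1, and of class $C^2$.

Choose $p_0 \in \Omega \setminus \{0\}$ at which $\varphi''$ has maximal rank. By changing the complement $E$ we subtract a linear function from $\varphi$, so we may assume $\varphi'(p_0) = 0$. Then $\varphi(p_0) = 0$ and $\varphi \geq 0$. The set $Z = \{\varphi = 0\} = \{\varphi' = 0\}$ is convex. By the constant rank theorem it is a $C^1$ submanifold near $p_0$, with tangent space $W = \ker\varphi''(p_0)$ at $p_0$. Note that $p_0 \in W$. Hence $Z$ is contained in $W$ and is a neighbourhood of $p_0$ in $W$.

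Write $E = W \oplus V$, with coordinates $p = (w,v)$. For $w \in Z$ let $Q_w(v) = \frac12\varphi''(w)[v,v]$, and note that $Q_{p_0}$ is positive definite on $V$. Define
\[ g_t(w,v,y) = (w,t^{-1}v,t^{-2}y), \qquad S = \{ (w,v,y) \,|\, w \in Z,\ y \geq Q_w(v) \}.
\]
The set $S$ is invariant under $g_t$ for all $t > 0$, and $(p_0,0,1)$ is an interior point of $S$. Along some sequence $t \to 0$ the cones $g_tK$ converge to a closed convex cone $K'$. For $w \in Z$ we have $t^{-2}\varphi(w,tv) \to Q_w(v)$, and hence $S \subset K'$.

Conversely, let $(w,v,y)$ be an interior point of $K'$. Then $(w,tv,t^2y) \in K$ for small $t$ in the sequence, so $w \in K \cap W$. As the same holds for nearby points, $w$ lies in the interior of $K \cap W$ in $W$. Thus $w \geq cp_0$ for some $c > 0$, and $w + \xi \geq cp_0 + \xi \in K^o$. This shows $w \in \Omega$, and then $w \in K$ gives $\varphi(w) = 0$. So $w \in Z$, and passing to the limit in $y \geq t^{-2}\varphi(w,tv)$ gives $(w,v,y) \in S$. We have shown that the interior of $K'$ lies in $S$. Hence $K'$ is the closure of $S$, and it is invariant under all $g_t$.

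Suppose that $K'$ contains the line spanned by $(w,v,y)$. Then $\pm w \in K$, so $w = 0$. For all real $s$ the point $(p_0,sv,1+sy)$ is interior to $K'$, so $1 + sy \geq s^2Q_{p_0}(v)$. This forces $v = 0$ and $y = 0$. Hence $K'$ is regular, and by Theorem \ref{th_Benzecri} it is isomorphic to $K$.

Therefore $\Aut(K)$ contains a conjugate of the one-parameter group $g_t$. This group does not consist of homotheties, because $W \neq 0$. By Theorem \ref{th_Benoist} the cone $K$ is symmetric.
\end{proof}

\subsection{Examples}

In this subsection we illustrate the results on two concrete cones.

\smallskip

Consider the cone $\{ (t,v) \in \mathbb R \times \mathbb R^{n-1} \,|\, t \geq \|v\|_{\infty} \}$, $n \geq 3$, which has $2(n-1)$ facets. Let $z = (1,{\bf 1})$, $z' = (1,-{\bf 1})$, and let $h_1,\dots,h_{n-1}$ be obtained from $z$ by changing the sign of one coordinate of $v$. With $h = \sum_i h_i$, the point $z + h$ is interior and the points $z + h - h_i$ lie on the boundary. By Lemma \ref{lem_mu} we get $\mu(z) \geq n-1$, and likewise $\mu(z') \geq n-1$. Since $z + z'$ is interior, the same lemma gives $\nu = \mu(0) \geq \mu(z) + \mu(z') \geq 2(n-1)$. Thus on this cone the logarithmic barrier is exactly optimal among the barriers with negative curvature.

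\smallskip

Consider the cone $K = \{ t \geq 0,\ p \geq 0 \} \subset \mathbb R^3$, where
\[ p = t^4 - t^2(v_1^2 + v_2^2) - v_1^4 - v_2^4.
\]
Its section at $t = 1$ is a sublevel set of a strongly convex polynomial. By Theorem \ref{th_exist} the cone carries a barrier with negative curvature.

The partial derivatives of $p$ are $2t(2t^2 - v_1^2 - v_2^2)$ and $-2v_i(t^2 + 2v_i^2)$. They have no common zero in $\mathbb C^3 \setminus \{0\}$, so $p$ is irreducible. If $K$ were the hyperbolicity cone of a polynomial, then $p$ would divide this polynomial and would be hyperbolic in the direction $(1,0,0)$. But $p(t,1,0) = t^4 - t^2 - 1$ has non-real roots. Hence $K$ is an algebraic cone of the kind asked for by Tun\c cel.

\section{Other classes of cones} \label{sec_other}

There remains a gap between the necessary condition in Theorem \ref{th_regular} and the sufficient condition in Theorem \ref{th_exist}. The two conditions are of a different nature. The first concerns only a dense open part of the boundary, while Theorem \ref{th_poly} shows that the arrangement of the singular points can by itself make the parameter arbitrarily large.

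Every semi-algebraic cone satisfies the conclusion of Theorem \ref{th_regular}, and we do not know whether all of them carry a barrier with negative curvature. The cones of non-negative polynomials and of copositive matrices are natural test cases. If such barriers exist on them, then Lemma \ref{lem_mu} gives lower bounds on their parameter in terms of the facial structure.

\end{document}
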